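\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Burling graphs in wheel-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wheel is a hole together with a vertex that has at least three neighbors in it. Burling graphs contain no triangle and no induced wheel, and their chromatic number is unbounded. So the class of wheel-free graphs is not $\chi$-bounded.

We prove that Burling graphs are the only reason for this: a hereditary class of wheel-free graphs is $\chi$-bounded if and only if it omits some Burling graph. This also yields a new characterization of Burling graphs.

The main step is to show that if every ball of radius two in a wheel-free graph is $\tau$-colorable, then the graph is $O(\tau^2)$-colorable.
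\end{abstract}

\section{Introduction}

All graphs are finite and simple, and \emph{containing} a graph always means containing it as an induced subgraph. A \emph{hole} is an induced cycle of length at least~4. A \emph{wheel} consists of a hole and one more vertex, its \emph{center}, with at least three neighbors in the hole. A graph is \emph{wheel-free} if it contains no wheel. A hereditary class is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$.

Burling~\cite{Burling} constructed an increasing sequence $B_1,B_2,\dots$ of triangle-free graphs with $\chi(B_r)=r$. Their induced subgraphs are the \emph{Burling graphs}. Pournajafi and Trotignon~\cite[Theorem~7.3]{PT} proved that Burling graphs are wheel-free. This was also found by Davies~\cite{Davies}, and by Scott and Seymour (unpublished). It follows that wheel-free graphs are not $\chi$-bounded, which settled a question of Trotignon and a conjecture of Scott and Seymour~\cite{survey} in the negative.

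We strengthen this result to a characterization. We prove that \emph{for every Burling graph $H$ and every $k$, every wheel-free graph with clique number at most $k$ and large enough chromatic number contains $H$} (Theorem~\ref{th:main}). Hence a hereditary class of wheel-free graphs fails to be $\chi$-bounded exactly when it includes all Burling graphs.

The case where $H$ is complete bipartite was known. As reported in~\cite{Davies}, it is due to Bousquet and Thomass\'e, and Scott and Seymour extended it to wheels with many spokes. Recently, Wang and Wu~\cite{WW} showed that the $\chi$-bounded hereditary classes of wheel-free graphs have polynomial bounds. Our theorem determines which classes these are.

The closest work is that of Abrishami, Bria\'nski, Davies, Du, Masa\v{r}\'ikov\'a, Rz\k{a}\.{z}ewski and Walczak~\cite{ABD}. They call a class \emph{Burling-controlled} if excluding any Burling graph from it leaves a $\chi$-bounded class. They establish this property for string graphs, and more generally under two hypotheses: the chromatic number is controlled by that of balls of bounded radius, and the short subdivisions of some graph are excluded. The second hypothesis fails for wheel-free graphs, since the 1-subdivision of every graph is wheel-free. To our knowledge the first one was not known, and most of this paper is spent proving it. The plan of first reducing to balls goes back to Scott~\cite{Scott}.

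In Section~\ref{sec:notation}, we fix the notation and recall a coloring argument.

In Section~\ref{sec:wheels}, we give two situations that force a wheel.

In Section~\ref{sec:covers}, we introduce light covers. These are breadth-first search levels in which no single path interferes with the parents of a set of large chromatic number.

In Section~\ref{sec:clouds}, we use five nested light covers to close a path into a hole while keeping many parts of it linked outside the hole.

In Section~\ref{sec:balls}, we combine these tools with a tree version of the path argument of Gy\'arf\'as~\cite{Gyarfas}. We obtain that the chromatic number of a wheel-free graph is at most quadratic in that of its balls of radius two.

In Section~\ref{sec:burling}, we deal with subdivisions and deduce the main theorem. This is the only place where results of~\cite{ABD} are used.

Our arguments need wheels with as few as three spokes to be excluded, so they leave the first question below open. A positive answer would imply the conjecture of Davies~\cite{Davies} on fans.

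\begin{question}
Let $k\geq 4$. Is the class of graphs in which no vertex has $k$ or more neighbors in a hole Burling-controlled?
\end{question}

\begin{question}
Is the chromatic number of a wheel-free graph at most linear in the maximum chromatic number of its balls of radius two?
\end{question}

\section{Notation}
\label{sec:notation}

\subsection*{Notation for graphs}

We identify a set of vertices with the subgraph that it induces. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Otherwise they \emph{touch}. We write $N[Z]$ and $N^2[Z]$ for the sets of vertices at distance at most~1 and at most~2 from $Z$, and $N(Z)=N[Z]\sm Z$.

\emph{Paths are always induced.} The interior of a path $P$ is denoted by $P^*$, and its subpath between $a$ and $b$ by $P[a,b]$. If $a$ and $b$ both have a neighbor in a connected set $Z$, then there is a path from $a$ to $b$ whose (possibly empty) interior is in $Z$. We call it a path \emph{through} $Z$.

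\subsection*{Notation for colorings}

From here to the end of Section~\ref{sec:balls}, \emph{$G$ is a wheel-free graph and $\tau\geq 1$ is an integer such that $\chi(N^2[v])\leq\tau$ for every vertex $v$.} The notation $O(\cdot)$ hides absolute constants.

The next lemma is a variant of the Gallai--Roy argument.

\begin{lemma}
\label{l:long}
Let $X$ be the disjoint union of sets $A_t$ indexed by the nodes of a rooted tree. Suppose that $\chi(A_t)\leq b$ for all $t$, and that $A_s$ and $A_t$ are anticomplete whenever neither of $s,t$ is an ancestor of the other. Let $d,n\geq 1$ be integers with $\chi(X)>bdn$. Then there are vertices $x_i\in A_{t_i}$, $0\leq i\leq n$, such that for all $i<n$, $x_ix_{i+1}$ is an edge and $t_{i+1}$ is a descendant of $t_i$ at distance at least $d$.
\end{lemma}

\begin{proof}
Give each $x\in A_t$ three labels: its color in an optimal coloring of $A_t$, the depth of $t$ modulo $d$, and the largest $n'$ such that a sequence $x_0,\dots,x_{n'}$ of this kind ends at $x$. This is a proper coloring, so some vertex has $n'\geq n$.
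\end{proof}

Suppose that $f$ maps $X$ to a linearly ordered set and that every fiber of $f$ is $\tau$-colorable. To \emph{cut at $b$} means to split the ordered set greedily into consecutive intervals $I$ such that $\chi(f^{-1}(I))\leq b+\tau$ for all of them, and $\chi(f^{-1}(I))>b$ for all but the last. Lemma~\ref{l:long} then applies to the sets $f^{-1}(I)$, the tree being a path.

\section{Two sources of wheels}
\label{sec:wheels}

\subsection*{Holes with bridges}

Let $J$ and $J'$ be disjoint subpaths of a hole $K$. A \emph{bridge} between them is a connected set, disjoint from $K$, that has neighbors in both $J^*$ and $J'^*$ and no other neighbors in $K$.

\begin{lemma}
\label{l:bridges}
Let $K$ be a hole of $G$, partitioned into subpaths
\[J_0,\ T_1,\ J_1,\ \dots,\ T_{10},\ J_{10},\ T_{11}\]
in this cyclic order, where $T_{11}$ may be empty. Let $S=\{x_1,\dots,x_{10}\}$ be disjoint from $K$, with $x_i$ adjacent to $x_{i+1}$ for $i<10$. Then the following cannot both hold.
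\begin{enumerate}[label=(\roman*)]
\item Each $x_i$ has a neighbor in $T_i$, none in $T_l$ for $l<i$, and none in any $J_c$.
\item Between any two of the paths $J_c$ there is a bridge anticomplete to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both hold. If $F$ is the bridge between $J_c$ and $J_{c'}$, then each end of $J_c$ is joined to each end of $J_{c'}$ by a path through $J_c^*\cup F\cup J_{c'}^*$. We call such a path a \emph{bypass}. Set $J_{11}=J_0$.

Let $i\leq 8$, $u=x_{i+1}$ and $v=x_{i+2}$, and let $a$ be the first neighbor of $u$ in $T_{i+1}$. Let $W$ be a path from $u$ to the last vertex of $T_i$ inside
\[\{u,v\}\cup\bigl(K\sm(J_i\cup T_{i+1}\cup J_{i+1})\bigr).\]
By~(i), $W$ contains $T_i$. Together with $J_i$ and the part of $T_{i+1}$ up to $a$, it forms a hole that contains $u$. Hence:
\begin{quote}
$(*)$ For $i\leq 8$, the vertex $x_i$ has exactly one neighbor in $T_i$, and any neighbor of $x_i$ in $T_{i+1}$ comes strictly after $a$.
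\end{quote}

We claim that $x_i$ has only one neighbor in $K$ when $2\leq i\leq 6$. Otherwise it has a neighbor $b\in T_j$ with $j>i$. We build a hole containing $T_i$, $u$ and $b$, so that $x_i$ is the center of a wheel. Each of $u$ and $v$ has at most two neighbors in $K$, so by $(*)$ it has at most one in each $T_l$.

Suppose that $j=i+1$. Follow $W$, take a bypass from the first vertex of $J_i$ to the first vertex of $J_{i+1}$, and go backward along $T_{i+1}$ to $a$. This is a hole, and it contains $b$ by $(*)$.

Suppose that $j\geq i+2$. We define a path $W'$ from $u$ to a vertex $e$. If $u$ or $v$ has a neighbor in $T_j$, go from $u$ into $T_j$, directly if possible and via $v$ otherwise. Then follow $T_j$ in a direction that meets $b$, up to the first vertex $e$ outside $T_j$. If neither has a neighbor in $T_j$, let $e$ be the first vertex of $J_j$, and let $W'$ be a path from $u$ to $e$ through $\{v\}\cup T_{i+2}\cup J_{i+2}\cup\dots\cup T_j$. In both cases $b\in W'$, and $e$ is an end of $J_{j-1}$ or of $J_j$. The hole consists of $W'$, a bypass from $e$ to the last vertex of $J_{i-1}$, and the part of $K$ from there to $a$. This proves the claim.

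For $2\leq i\leq 6$, let $a_i$ be the neighbor of $x_i$ in $K$. Let $L$ be the subpath of $K$ from $a_6$ to $a_2$ that avoids $a_4$. A path from $x_3$ to $x_5$ through $L\cup\{x_2,x_6\}$ forms a hole with the subpath of $K$ from $a_3$ to $a_5$ that contains $a_4$. The vertex $x_4$ has the three neighbors $x_3,a_4,x_5$ in this hole, a contradiction.
\end{proof}

\subsection*{Pairs of paths}

\begin{lemma}
\label{l:rows}
Let $Q_1,Q_2$ be paths and $X$ a set of vertices of $G$, pairwise anticomplete. Suppose that every $x\in X$ has a neighbor $p(x)$ with neighbors in both $Q_1$ and $Q_2$. Then $\chi(X)=O(\tau^2)$.
\end{lemma}

\begin{proof}
Suppose that $\chi(X)/\tau^2$ exceeds a large constant. We shrink $X$, $Q_1$ and $Q_2$ a bounded number of times, each time keeping a constant fraction of $\chi(X)$. The \emph{teeth} are the vertices $p(x)$ for $x$ in the current set $X$. They lie outside $X\cup Q_1\cup Q_2$.

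\medskip\noindent\emph{Step 1: we may assume that each tooth has exactly one neighbor in each of $Q_1$ and $Q_2$.}

Replace each path by a minimal subpath in which every tooth has a neighbor. If $Q_1$ has two distinct ends, then each end is the only neighbor in $Q_1$ of some tooth. A path through $Q_2$ between these two teeth closes $Q_1$ into a hole. So every tooth has at most two neighbors in $Q_1$, and likewise in $Q_2$.

If the vertices $x$ for which $p(x)$ has one neighbor in $Q_1$ have chromatic number at least $\chi(X)/2$, keep only them. Otherwise keep the others, and let $I(x)$ be the subpath of $Q_1$ between the two neighbors of $p(x)$. Suppose that for some $q\in Q_1$, the set of all $x$ with $q\in I(x)$ has chromatic number at least $\chi(X)/20$. Then keep this set minus $N^2[q]$, and replace $Q_1$ by its part before $q$. Each tooth now has one neighbor in $Q_1$.

We show that such a vertex $q$ exists. If not, choose $x$ such that $I(x)$ ends as early as possible, say at $q$. Discard $N^2[p(x)]$ and all $x'$ with $q\in I(x')$, and repeat. This can be done ten times, and gives ten pairwise non-adjacent teeth with disjoint intervals. By the Erd\H{o}s--Szekeres theorem, four of them can be named $s_1,\dots,s_4$ so that their intervals appear in this order or its reverse on $Q_1$, and their first neighbors in $Q_2$ satisfy $g_1\leq g_2\leq g_3\leq g_4$. For some $l\in\{2,3\}$, the tooth $s_1$ has no neighbor $g$ in $Q_2$ with $g_l<g\leq g_{l+1}$. So some path from $s_1$ to $s_{l+1}$ through $Q_2$ contains $g_l$. With the path between them through $Q_1$, it forms a hole in which $s_l$ has three neighbors, a contradiction.

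The same argument with $Q_1$ and $Q_2$ exchanged completes Step~1. For a tooth $t$, let $f(t)$ and $g(t)$ be its neighbors in $Q_1$ and $Q_2$. We also write $f(x)=f(p(x))$ and $g(x)=g(p(x))$. The fibers of $f$ and $g$ in $X$ lie in balls of radius two.

\medskip\noindent\emph{Step 2: we may assume that no tooth is adjacent to an end of $Q_1$ or $Q_2$, and that there is a connected set $Z$ with the following properties. It is disjoint from $Q_1\cup Q_2$, and anticomplete to $X$ and to the teeth. Its neighbors in $Q_1\cup Q_2$ are the two ends of $Q_1$ and one or both ends of $Q_2$.}

Cut $Q_1$ at $\chi(X)/3$ with respect to $f$. By Lemma~\ref{l:long} with $d=2$ and $n=1$, there is an edge $yy'$ in $X$ such that $f(y)$ and $f(y')$ lie on opposite sides of an interval $I$ with $\chi(f^{-1}(I))>\chi(X)/3$. Set
\[Z_0=\{y,y',p(y),p(y'),g(y),g(y')\},\qquad Z=Z_0\cup(Q_1\sm I).\]
Replace $Q_1$ by $I$, and $X$ by $f^{-1}(I)\sm N^2[Z_0]$. The graph $Q_2\sm Z_0$ has at most three components. Replace $Q_2$ by the one whose preimage under $g$ has the largest chromatic number, and $X$ by this preimage. Finally, delete from $X$ the balls of radius two around the ends of the two paths. This completes Step~2.

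\medskip
The set $T$ of teeth is now stable. Indeed, let $t,t'$ be adjacent teeth, and let $e_2$ be an end of $Q_2$ with a neighbor in $Z$. Up to symmetry, $g(t')\in Q_2[e_2,g(t)]$. Let $e_1$ be an end of $Q_1$ with $f(t')\in Q_1[e_1,f(t)]$. These two subpaths, the vertex $t$ and a path from $e_1$ to $e_2$ through $Z$ form a hole in which $t'$ has three neighbors, a contradiction.

\medskip\noindent\emph{Step 3: finding a wheel.}

Redefine $p(x)$ as a neighbor $t\in T$ of $x$ with $f(t)$ as early as possible. Label each $x$ by its colors in $\tau$-colorings of its two fibers, and by the parities of the positions of $f(x)$ and $g(x)$. One of the $4\tau^2$ classes has chromatic number more than~16. Along each edge of this class, both $f$ and $g$ move by at least two positions. Orient these edges so that $f$ increases, and split them into two types according to whether $g$ increases or decreases. Coloring each vertex by the lengths of the longest directed paths of each type that end at it, we see that there are $x_1,\dots,x_5$ such that all $x_ix_{i+1}$ are arcs of the same type.

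Set $t_i=p(x_i)$, $f_i=f(t_i)$ and $g_i=g(t_i)$. By the choice of $p$, the vertex $x_j$ is not adjacent to $t_i$ when $i<j$. For $i<j$, let $Z_{ij}$ be the connected set $Z\cup(Q_1\sm Q_1[f_i,f_j]^*)$.

Suppose that $x_i$ is adjacent to $t_j$ for some $i\leq 2$ and $j>i$. Set $k=j$ if $j\geq i+2$ and $t_j$ has a neighbor in $\{x_{i+1},x_{i+2}\}$, and set $k=i+2$ otherwise. Let $W$ be a path from $t_{i+1}$ to $t_k$ through $\{x_{i+1},x_{i+2}\}$. It contains $x_{i+1}$. Consider the path formed by $t_i$, $Q_2[g_i,g_{i+1}]$ and $W$, followed by $Q_2[g_k,g_j]$ and $t_j$ if $k<j$. It ends at $t_l$ where $l=\max(j,k)$, and a path through $Z_{il}$ closes it into a hole. The vertex $x_i$ has the neighbors $t_i,x_{i+1},t_j$ in this hole, a contradiction.

So $x_1$ and $x_2$ have no such neighbors. The path formed by $t_2$, $Q_1[f_2,f_3]$, $t_3$, $Q_2[g_3,g_4]$ and $t_4$ is therefore anticomplete to $Z_{15}\cup\{x_1,t_1,x_5,t_5\}$. A path from $x_2$ to $x_4$ through the latter set closes it into a hole. The vertex $x_3$ has the neighbors $x_2,t_3,x_4$ in this hole, a contradiction.
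\end{proof}

\section{Light covers}
\label{sec:covers}

A \emph{cover} is a triple $(R,p,X)$ in which $R$ is a connected set, $X$ is anticomplete to $R$, and $p$ assigns to each $x\in X$ a neighbor $p(x)$ that has a neighbor in $R$. Note that $p(x)\notin R\cup X$. The cover is \emph{inside} $Y$ if $R\cup p(X)\cup X\subseteq Y$.

The \emph{shadow} of a path $Q\subseteq X$ is the set of all $x\in X\sm N[Q]$ such that $p(x)$ has a neighbor in $Q$. The cover is \emph{$\sigma$-light} if the shadow of every path in $X$ has chromatic number at most $\sigma$.

\begin{lemma}
\label{l:light}
For every $M\geq 1$ there is $M'$, depending only on $M$, such that the following holds. If $\sigma\geq\tau^2$ and $Y\subseteq V(G)$ satisfies $\chi(Y)\geq M'\sigma$, then for some $\sigma'\geq\sigma$ there is a $\sigma'$-light cover $(R,p,X)$ inside $Y$ with $\chi(X)\geq M\sigma'$.
\end{lemma}

\begin{proof}
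Run a breadth-first search in a component of $Y$ of maximum chromatic number. Some level $X$ has $\chi(X)\geq\chi(Y)/2>\tau$, so its depth is at least~3. Let $p(x)$ be the parent of $x$, and let $R$ be the union of the levels at least two steps above $X$. This is a cover.

If it is $(\chi(X)/M)$-light, we take it. Otherwise, some path $Q_1\subseteq X$ has a shadow $X'$ with $\chi(X')>\chi(X)/M$. If $(R,p,X')$ is $(\chi(X')/M)$-light, we take it. In both cases the parameter is at least $\chi(Y)/(2M^2)$, which is at least $\sigma$ for large $M'$.

In the remaining case, some path $Q_2\subseteq X'$ has a shadow $X''\subseteq X'$ with $\chi(X'')>\chi(Y)/(2M^2)$. For large $M'$, the sets $Q_1,Q_2,X''$ contradict Lemma~\ref{l:rows}.
\end{proof}

\begin{lemma}
\label{l:hole}
Let $(R,p,X)$ be a $\sigma$-light cover with $\sigma\geq\tau$, and let $K\subseteq X$ be a hole. Then $\chi(N[K]\cap X)=O(\sigma)$.
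\end{lemma}

\begin{proof}
Order $K$ linearly along the cycle. For $x\in N(K)\cap X$, let $f(x)$ be its first neighbor in $K$.

Split $K$ into an initial part $A$ and a final part $B$. We claim that the vertices of $N(K)\cap X$ with neighbors in both parts have chromatic number at most $4\tau$. Otherwise, Lemma~\ref{l:long} gives five of them, $x_0,\dots,x_4$, with consecutive ones adjacent and $f$ strictly increasing. Each has exactly one neighbor in $A$, and $A[f(x_1),f(x_3)]$ is anticomplete to $B$. So this subpath and a path from $x_1$ to $x_3$ through $B$ form a hole in which $x_2$ has three neighbors. This proves the claim.

Now cut $K$ at $17\sigma$, and suppose that $\chi(N(K)\cap X)>18\sigma\cdot 12\cdot 11$. Let $x_0,\dots,x_{11}$ be given by Lemma~\ref{l:long} with $d=12$, and set $S=\{x_1,\dots,x_{10}\}$. For $0\leq c\leq 10$, at least eleven intervals lie strictly between those of $f(x_c)$ and $f(x_{c+1})$. Each $x_i$ has at most one neighbor in $K$ besides $f(x_i)$, so one of these intervals, say $J_c$, contains no neighbor of $S$. Hence condition~(i) of Lemma~\ref{l:bridges} holds.

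Since $\chi(f^{-1}(J_c))>17\sigma$, the set $J_c^*$ is non-empty. Delete from $f^{-1}(J_c)$ the vertices with a neighbor in $K$ after $J_c$, the neighbors of the ends of $J_c$, the set $N^2[S]$, and the shadow of the path $K\sm J_c^*$. What is deleted has chromatic number at most $4\tau+2\tau+10\tau+\sigma\leq 17\sigma$, so some vertex $e_c$ remains. Both $e_c$ and $p(e_c)$ are anticomplete to $S$ and to $K\sm J_c^*$. So $R\cup\{e_c,p(e_c),e_{c'},p(e_{c'})\}$ is a bridge between $J_c$ and $J_{c'}$ that is anticomplete to $S$. This contradicts Lemma~\ref{l:bridges}.
\end{proof}

\section{Clouds}
\label{sec:clouds}

In this section, $\sigma\geq\tau$, and $(R_i,p_i,X_i)$ for $0\leq i\leq 4$ are $\sigma$-light covers such that cover $i$ is inside $X_{i-1}$ for $i\geq 1$. We call such covers \emph{nested}.

Let $Q$ be a path in $X_4$. A \emph{cloud} of $Q$ is a connected set $C\subseteq X_4\sm Q$ together with a four-vertex subpath $I$ of $Q$, its \emph{foot}, such that $\varnothing\neq N(C)\cap Q\subseteq I^*$. We fix $m=240$.

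\begin{lemma}
\label{l:clouds}
There is an absolute constant $M_0\geq 2$ such that the following holds. Let $C_0,\dots,C_{m+1}$ be pairwise anticomplete clouds of $Q$, each of chromatic number more than $M_0\sigma$, whose feet $I_0,\dots,I_{m+1}$ are disjoint and appear in this order. Let $Q'$ be the subpath of $Q$ from the last vertex of $I_0$ to the first vertex of $I_{m+1}$. Let $S$ be a set of ten vertices of $X_4$, outside $Q$ and the clouds, each having a neighbor in $Q'$ that lies in no foot.

Then there are a hole $K\supseteq Q'$ disjoint from $S$ and a set $\Gamma\subseteq\{1,\dots,m\}$ of size at least $m-10$ such that, for all distinct $c,c'\in\Gamma$, some bridge between $I_c$ and $I_{c'}$ is anticomplete to $S$.
\end{lemma}

\begin{proof}
Let $W$ be the union of the clouds. For $1\leq i\leq 4$, a \emph{system of rank $i$} consists of the following, for each $c\in\{1,\dots,m\}$:
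\begin{itemize}
\item a path $P_c\subseteq C_c$, called a \emph{route}, which is a shortest path in $C_c$ between its ends, and in which the first vertex and no other has a neighbor in $Q$;
\item a \emph{tooth} $t_c\in p_i(W)$, adjacent to the last vertex of $P_c$ and with no neighbor in $Q$;
\item a path $U_c\subseteq R_i$ that contains a neighbor of $t_c$.
\end{itemize}
We require that the paths $U_c$ share a vertex, and that in each route only the last vertex is adjacent to teeth. The teeth need not be distinct. We identify a system with its set of vertices. It \emph{avoids} $Y\subseteq W$ if its teeth belong to $p_i(W\sm Y)$.

For a system $E$ of rank $i$ and a vertex $z$, let $D(E,z)$ be the set of all $x\in W$ such that $x$, or $p_j(x)$ for some $j\in\{0,\dots,4\}\sm\{i\}$, touches $Q\cup E\cup\{z\}$.

\medskip\noindent\emph{Claim 1: $\chi(D(E,z))=O(\sigma)$.}

The clouds are pairwise anticomplete, so $\chi(N[Q]\cap W)\leq 2\tau$. Assign to each vertex of $N[P_c]\cap W$ a vertex of $P_c$ that it touches. Since $P_c$ is a shortest path in $C_c$, adjacent vertices get positions that differ by at most~3, so $\chi(N[P_c]\cap W)\leq 4\tau$. If $x$ is outside these sets and $p_j(x)$ touches $Q$ or $P_c$, then $x$ is in the shadow of that path in cover $j$. The teeth and $z$ account for $m+1$ balls of radius two. Finally, $U_c$ is anticomplete to $W$, and to $p_j(W)$ for $j>i$. For $j<i$ it is a path in $X_j$, so it accounts for one more shadow. This proves Claim~1.

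\medskip
A cloud $C\in\{C_0,C_{m+1}\}$ is \emph{free} for $E$ if there is a connected set $L\subseteq W\cup\bigcup_j p_j(W)$, anticomplete to $E$, that has a neighbor in $R_0$ and satisfies $\varnothing\neq N(L)\cap Q\subseteq N(C)$.

\medskip\noindent\emph{Claim 2: let $s\in\{0,1,2\}$ and $a\geq 0$, and suppose that $M_0$ is large enough in terms of $a$. For every set $\Lambda$ of $2^s$ ranks and every $Y\subseteq W$ with $\chi(Y)\leq a\sigma$, some system with rank in $\Lambda$ avoids $Y$ and has the first $s$ of the two clouds $C_0,C_{m+1}$ free.}

We use induction on $s$. Let $s=0$ and $\Lambda=\{i\}$. Add to $Y$ the vertices of $W$ that are in $N[Q]$ or in the shadow of $Q$ in cover $i$, and set $T=p_i(W\sm Y)$. No cloud is included in $Y$, so each one meets $N(T)$. Let $P_c$ be a shortest path in $C_c$ from $N(Q)$ to $N(T)$, and let $t_c\in T$ be adjacent to its last vertex. The paths $U_c$ exist because $R_i$ is connected.

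Let $s\geq 1$, and let $C$ be the $s$-th of the two clouds. For a system $E$, delete from $C$ the neighbors of the teeth, and let $A(E)$ be the union of the remaining components that have a neighbor in $Q$. Note that $A(E)$ is anticomplete to $E$. By induction, there are systems with rank in $\Lambda$ that avoid $Y$ and have the first $s-1$ clouds free. Among them choose $E$ with $|A(E)|$ maximum, and let $i$ be its rank. We show that $C$ is free for $E$.

If $A(E)=C$, take any vertex $z$. By Claim~1 there is $x\in C\sm D(E,z)$, and $L=C\cup\{p_0(x)\}$ is as required.

Otherwise, some $z\in C\sm A(E)$ has a neighbor in $A(E)\cup Q$. By Claim~1 and induction, there is a system $E'$ of rank $j\in\Lambda\sm\{i\}$ that avoids $Y\cup D(E,z)$ and has the first $s-1$ clouds free. No tooth of $E'$ is adjacent to $z$. If none had a neighbor in $A(E)$, then $A(E')$ would include $A(E)\cup\{z\}$, against the choice of $E$. So for some $x\in W\sm D(E,z)$, the vertex $p_j(x)$ has a neighbor in a component $A'$ of $A(E)$. Then $L=A'\cup\{p_j(x),x,p_0(x)\}$ is as required. This proves Claim~2.

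\medskip
Apply Claim~2 with $s=2$ and $Y=N^2[S]\cap W$. Let $E$ be the resulting system, and let $L$ and $L'$ show that $C_0$ and $C_{m+1}$ are free. Close $Q'$ into a hole $K$ by a path through $I_0^*\cup L\cup R_0\cup L'\cup I_{m+1}^*$. This set is disjoint from $S$. It is also anticomplete to $E$, where for $R_0$ we use $E\subseteq X_0$.

For distinct $c,c'\in\{1,\dots,m\}$, join the last vertices of $P_c$ and $P_{c'}$ by a path through $\{t_c,t_{c'}\}\cup U_c\cup U_{c'}$. Together with the two routes, this gives a path $F_{cc'}$. It is a bridge between $I_c$ and $I_{c'}$, and only its ends have neighbors in $K$.

A vertex $x\in S$ has a neighbor in $K\sm(I_c\cup I_{c'})$, and some subpath of $K$ containing this neighbor forms a hole with $F_{cc'}$. So $x$ cannot have neighbors in both $P_c$ and $P_{c'}$. Hence at most ten routes touch $S$, and we let $\Gamma$ index the others. The teeth are anticomplete to $S$ because $E$ avoids $Y$, and so are the paths $U_c$ because $S\subseteq X_4$. So $F_{cc'}$ is anticomplete to $S$ for $c,c'\in\Gamma$.
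\end{proof}

\section{Balls of radius two}
\label{sec:balls}

\begin{theorem}
\label{th:control}
If $G$ is wheel-free and $\chi(N^2[v])\leq\tau$ for every vertex $v$, then $\chi(G)=O(\tau^2)$.
\end{theorem}

\begin{proof}
Let $M$ be a large constant. If $\chi(G)/\tau^2$ is large enough, then five applications of Lemma~\ref{l:light} give $\sigma\geq\tau^2$ and nested $\sigma$-light covers $(R_i,p_i,X_i)$, $0\leq i\leq 4$, with $\chi(X_4)\geq M\sigma$. Here $\sigma$ is the last, hence the largest, of the five parameters. So it is enough to prove that $\chi(X_4)=O(\sigma)$.

Call a connected set \emph{big} if its chromatic number exceeds $M_0\sigma$, and \emph{small} otherwise. Let $X$ be a component of $X_4$ of maximum chromatic number, and let $r\in p_4(X)$. Let $D_0$ be a component of $X\sm N(r)$ of maximum chromatic number. Then $\chi(X_4)\leq\chi(D_0)+\tau$, so we may assume that $D_0$ is big. Let $v_0\in X\cap N(r)$ have a neighbor in $D_0$.

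\medskip\noindent\emph{The tree.}
We build a rooted tree whose nodes are pairs $(Q,D)$. Here $Q$ is a path from $v_0$ to a vertex $v$, the set $D\subseteq D_0\sm Q$ is big, and $v$ is the only vertex of $Q$ with a neighbor in $D$. The root is $(v_0,D_0)$. The node $(Q,D)$ has one child $(Qv',D')$ for each big component $D'$ of $D\sm N(v)$. The vertex $v'$ is chosen in $D\cap N(v)$ with a neighbor in $D'$ and, \emph{if possible, also with a neighbor in another big component of $D\sm N(v)$}.

The \emph{bag} of $(Q,D)$ consists of $D\cap N(v)$ and the small components of $D\sm N(v)$. The bags partition $D_0$, and two bags are anticomplete unless one of their nodes is an ancestor of the other. A small component in a bag is anticomplete to the bags of all strict descendants. Hence the small components of all the bags are pairwise anticomplete.

We claim that the union of the bags from the root to any node $(Q,D)$ has chromatic number $O(\sigma)$. Apart from small components, this union is included in $N[Q]\cap X_4$, so we bound the latter. We may assume that $Q$ has at least three vertices. Since $\chi(D)>\sigma+\tau$, some $x\in D$ is neither in $N[Q]$ nor in the shadow of $Q$ in cover~4. The set $D\cup\{p_4(x),r\}\cup R_4$ is connected, and its neighbors in $Q$ are exactly the two ends. So $Q$ extends to a hole in $X_3$, and Lemma~\ref{l:hole} applied to cover~3 proves the claim.

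A \emph{fork} is a node with at least two children. Contract every edge of the tree that joins a node to its only child, and merge the bags accordingly. By the claim, the merged bags have chromatic number $O(\sigma)$. Apply Lemma~\ref{l:long} with $d=100$ and $n=11$. Either $\chi(D_0)=O(\sigma)$ and we are done, or the original tree has a branch
\[(v_0,D_0),\ (v_0v_1,D_1),\ \dots,\ (v_0\dots v_\ell,D_\ell)\]
with the following property. There are vertices $x_0,\dots,x_{11}$, with consecutive ones adjacent, in the bags of this branch at depths $\ell_0<\dots<\ell_{11}=\ell$, and each range $[\ell_i,\ell_{i+1})$ contains the depths of at least 100 forks of the branch.

Set $Q=v_0\dots v_\ell$ and $S=\{x_1,\dots,x_{10}\}$. A vertex $x_i\in S$ has a neighbor in a deeper bag, so it is not in a small component. Hence its first neighbor in $Q$ is $v_{\ell_i}$. Also $x_i\notin Q$, because the only vertex of $Q$ in its bag is $v_{\ell_i+1}$, which has no neighbor in $D_{\ell_i+2}$.

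\medskip\noindent\emph{The clouds.}
Consider a fork of the branch at depth $k$, where $1\leq k\leq\ell-2$. If $v_{k+1}$ has a neighbor in a big component $D'\neq D_{k+1}$ of $D_k\sm N(v_k)$, set $C=D'$. Otherwise, take a child $(v_0\dots v_kv',D')$ off the branch and set $C=D'\cup\{v'\}$. In this case $v'\neq v_{k+1}$, and $v'$ has no neighbor in $D_{k+1}$, by the rule for choosing $v_{k+1}$.

In both cases, $C$ is a big cloud of $Q$ with foot $v_{k-1}v_kv_{k+1}v_{k+2}$. It is included in $D_k$ and anticomplete to $D_{k+1}$, so the clouds of distinct forks are anticomplete. It is also disjoint from $S$. Indeed, its only possible vertex in a bag of the branch is $v'$, and $x_i=v'$ would imply $x_{i+1}\in D_{k+1}$.

For each $c\in\{0,\dots,10\}$, choose a group of 22 of these clouds whose feet are disjoint and lie strictly between $v_{\ell_c}$ and $v_{\ell_{c+1}}$. This makes $m+2$ clouds in total, and Lemma~\ref{l:clouds} gives a hole $K$ and a set $\Gamma$. Each group has at least $21-10=11$ feet indexed by $\Gamma$. At most ten of them contain a neighbor of $S$, because each $x_i\in S$ has at most one neighbor in $K$ besides $v_{\ell_i}$. So group $c$ has a foot $J_c$ that is indexed by $\Gamma$ and anticomplete to $S$. Now $K$, $S$ and $J_0,\dots,J_{10}$ satisfy both conditions of Lemma~\ref{l:bridges}, a contradiction.
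\end{proof}

\section{Burling graphs}
\label{sec:burling}

We first state what we need from~\cite{ABD}. Let $\beta(G)$ be the largest $r$ such that $G$ contains $B_r$. A graph is \emph{$(f,2)$-controlled} if, for every $c$, each of its induced subgraphs whose balls of radius two are $c$-colorable is itself $f(c)$-colorable. The \emph{1-subdivision} of a graph is obtained by subdividing every edge once, and the original vertices are its \emph{branch vertices}.

The next notion comes from the work of Chudnovsky, Scott and Seymour~\cite{CSS}. An \emph{independent multicover of length $n$} of a set $C$ consists of vertices $y_1,\dots,y_n$ and sets $N_1,\dots,N_n$ such that:
\begin{itemize}
\item the sets $\{y_i\}$, the sets $N_i$ and $C$ are pairwise disjoint;
\item $y_i$ is adjacent to all of $N_i$, and is anticomplete to $C$ and to $\{y_j\}\cup N_j$ for $j\neq i$;
\item every vertex of $C$ has a neighbor in every $N_i$.
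\end{itemize}

\begin{theorem}[{Abrishami et al.~\cite[Theorem~2.9 and Lemma~2.11]{ABD}}]
\label{th:ABD}
For every $f\colon\mathbb N\to\mathbb N$ and all positive integers $k,r,t,n,c,d$, the $(f,2)$-controlled graphs $G$ with $\omega(G)\leq k$ and $\beta(G)\leq r$ that satisfy one of the following conditions have bounded chromatic number.
\begin{enumerate}[label=(\roman*)]
\item $G$ does not contain the 1-subdivision of $K_{t,t}$.
\item $\chi(N(v))\leq c$ for every vertex $v$, and $\chi(C)\leq d$ for every set $C$ that has an independent multicover of length $n$.
\end{enumerate}
\end{theorem}

Wheel-free graphs need not satisfy~(i). The next lemma shows that their multicovered sets do.

\begin{lemma}
\label{l:multicover}
For every $k$ there are $n$ and $t$ such that the following holds. If $G$ is wheel-free, $\omega(G)\leq k$, and $C$ has an independent multicover of length $n$ in $G$, then $C$ does not contain the 1-subdivision of $K_{t,t}$.
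\end{lemma}

\begin{proof}
For $s\geq 2$, any two edges of $K_{s,s}$ lie on a Hamiltonian cycle. So in the 1-subdivision of $K_{s,s}$, any two vertices lie on a hole that contains all branch vertices. Hence:
\begin{quote}
$(*)$ If a vertex outside an induced 1-subdivision of $K_{s,s}$ is adjacent to a branch vertex, then it has at most one other neighbor in the subdivision.
\end{quote}

Let $n\geq 4$ be large in terms of $k$, and set $t=n(2n+1)$. Suppose that $F_0\subseteq C$ is a 1-subdivision of $K_{t,t}$, and let $b_1,\dots,b_t$ be the branch vertices of one side. Choose a neighbor $w_{i,a}\in N_i$ of $b_a$, for all $i$ and $a$. Draw an arc from $a$ to $a'\neq a$ if some $w_{i,a}$ is adjacent to $b_{a'}$. By $(*)$ the out-degrees are at most $n$, so this digraph is $(2n+1)$-colorable. We may therefore assume that there is no arc within $\{1,\dots,n\}$. In particular, the vertices $w_{i,a}$ with $i,a\leq n$ are distinct.

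For $i<j$ and $a<a'$, color the pair $(\{i,j\},\{a,a'\})$ by the adjacency pattern of $w_{i,a},w_{i,a'},w_{j,a},w_{j,a'}$. By the product Ramsey theorem~\cite{GRS}, some square subarray of order $\max(4,k+1)$ has only one pattern. An edge in this pattern would give a clique of size $k+1$ in a row, a column or a diagonal. So after renumbering, the twelve vertices $w_{i,a}$ with $i\leq 3$ and $a\leq 4$ are pairwise non-adjacent.

The closed neighborhoods in $F_0$ of the $t>12$ branch vertices of the other side are disjoint. By $(*)$, one of them, say that of $z$, is anticomplete to these twelve vertices. Let $u_a$ be the common neighbor of $z$ and $b_a$ in $F_0$. The vertices $z$, $y_i$, $b_a$, $u_a$ and $w_{i,a}$, for $i\leq 3$ and $a\leq 4$, induce a 1-subdivision $F$ of $K_{4,4}$ with sides $\{y_1,y_2,y_3,z\}$ and $\{b_1,\dots,b_4\}$.

For $i\leq 3$, let $q_i\in N_i$ be a neighbor of $u_i$. Then $q_i\notin F$, and by $(*)$ its only neighbors in $F$ are $y_i$ and $u_i$. For $i\neq j$, the vertex $q_i$ is not adjacent to $q_j$, since it would then have three neighbors in the hole
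\[z\,u_i\,b_i\,w_{i,i}\,y_i\,w_{i,4}\,b_4\,w_{j,4}\,y_j\,q_j\,u_j\,z.\]
Therefore
\[y_1\,q_1\,u_1\,b_1\,w_{2,1}\,y_2\,q_2\,u_2\,b_2\,w_{3,2}\,y_3\,q_3\,u_3\,b_3\,w_{1,3}\,y_1\]
is a hole. The vertex $z$ has three neighbors in it, a contradiction.
\end{proof}

\begin{theorem}
\label{th:main}
For every Burling graph $H$ and every integer $k\geq 1$, there is $c$ such that every wheel-free graph $G$ with $\omega(G)\leq k$ and $\chi(G)>c$ contains $H$.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Choose $r$ such that $B_r$ contains $H$. Let $G$ be a wheel-free graph with $\omega(G)\leq k$ that does not contain $H$, so that $\beta(G)\leq r$. By Theorem~\ref{th:control}, $G$ is $(f,2)$-controlled for a fixed quadratic function $f$. By induction, $\chi(N(v))$ is bounded for every vertex $v$.

Let $n$ and $t$ be given by Lemma~\ref{l:multicover}. If a set $C$ has an independent multicover of length $n$, then $G[C]$ satisfies condition~(i) of Theorem~\ref{th:ABD}, so $\chi(C)$ is bounded. Hence $G$ satisfies condition~(ii), and $\chi(G)$ is bounded. All these bounds depend only on $H$ and $k$.
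\end{proof}

\begin{corollary}
\label{c:dichotomy}
A hereditary class of wheel-free graphs is $\chi$-bounded if and only if it omits some Burling graph. A graph $H$ is a Burling graph if and only if the wheel-free graphs that do not contain $H$ form a $\chi$-bounded class.
\end{corollary}

\begin{proof}
Omitting a Burling graph gives a $\chi$-bounded class by Theorem~\ref{th:main}. A class that includes all Burling graphs is not $\chi$-bounded. If $H$ is not a Burling graph, then every Burling graph avoids $H$, and is wheel-free by~\cite[Theorem~7.3]{PT}.
\end{proof}

Forests, holes and complete bipartite graphs are Burling graphs~\cite[Sections~3 and~4]{PT}. So the Gy\'arf\'as--Sumner conjecture holds for wheel-free graphs. Likewise, for every $\ell\geq 4$, the wheel-free graphs with no hole of length exactly $\ell$ are $\chi$-bounded.

Wang and Wu~\cite{WW} proved that the wheel-free members of any $\chi$-bounded hereditary class are $\chi$-bounded by a polynomial. Together with Corollary~\ref{c:dichotomy}, this shows that a hereditary class of wheel-free graphs either includes all Burling graphs or is polynomially $\chi$-bounded.

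\end{document}
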